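\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs,array}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb P}
\newcommand{\ddc}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\SU}{\operatorname{SU}}

\title[Positive Holomorphic Sectional Curvature]
{Positive Holomorphic Sectional Curvature:\\
Counterexamples for the Levi-Civita and Bismut Connections}
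\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau conjectured, and Yang proved, that a compact K\"ahler manifold of
positive holomorphic sectional curvature is projective and rationally
connected. We determine the dimensions in which this statement extends to
Hermitian metrics, for the Levi-Civita connection and for the Bismut
connection. For the Levi-Civita connection it fails in every dimension
$n\ge2$. We give explicit homogeneous Hermitian metrics of positive
Riemannian holomorphic sectional curvature on $S^3\times S^1$ and
$S^3\times S^3$. These manifolds contain no rational curve, and the first
also shows that the theorems of Tsukamoto and Hitchin do not extend. For
the Bismut connection the statement holds exactly when $n\le2$. More
generally, for every Gauduchon connection and every $n\ge3$, we construct
a balanced metric of positive holomorphic sectional curvature on a compact
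$n$-fold which admits no K\"ahler metric.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}
A compact K\"ahler manifold of positive holomorphic sectional curvature
(HSC) is simply connected by Tsukamoto's theorem \cite{Tsukamoto}. In
dimension two it is rational by Hitchin's theorem \cite{Hitchin}. Yau
conjectured that it is projective and rationally connected in every
dimension \cite[Problem~47]{Yau}. Heier and Wong proved rational
connectedness for projective manifolds \cite{HeierWong}, and Yang proved
the full conjecture \cite{YangRC}. Matsumura \cite{Matsumura} and Zhang and
Zhang \cite{ZhangZhang} treat K\"ahler metrics of nonnegative HSC.

The hypothesis makes sense for any Hermitian metric once a connection is
chosen. Write $H^c$, $H^r$ and $H^b$ for the HSC of the Chern, Levi-Civita
and Bismut connections. Thus $H^r$ is the Riemannian sectional curvature of
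the complex tangent lines. The three functions agree for K\"ahler metrics.
In general, a formula of Yau and Zheng \cite[Proposition~1]{WYZ} gives
\begin{equation}\label{eq:order}
 H^c\ge H^r\ge H^b.
\end{equation}
The Hermitian form of Yau's conjecture asks whether positivity of one of
these functions still forces a compact complex manifold to be projective
and rationally connected. By \eqref{eq:order}, the Levi-Civita and Bismut
hypotheses are stronger than the Chern hypothesis. We answer the question
for both.

\subsection{The Levi-Civita connection and homogeneous examples}
Yang proved that a compact Hermitian manifold with $H^c\ge0$ and
$H^c\not\equiv0$ has Kodaira dimension $-\infty$ \cite{YangSemi}. This
applies to the standard metric on a Hopf manifold. For that metric $H^c$
and $H^r$ are nonnegative, but both vanish along the elliptic fibers. The
first theorem removes these zeros.

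\begin{maintheorem}\label{thm:LC}
The Lie groups $\SU(2)\times S^1$ and $\SU(2)\times\SU(2)$ carry
left-invariant Hermitian structures with $H^r>0$. Consequently, for every
$n\ge2$ there is a compact homogeneous Hermitian $n$-fold with $H^r>0$
which contains no rational curve and admits no K\"ahler metric.
\end{maintheorem}

The underlying complex manifolds are a Hopf surface and a Calabi--Eckmann
threefold \cite{CalabiEckmann}. The metric on the surface is pluriclosed.
It belongs to the family of left-invariant metrics whose pluriclosed flow
was studied by Boling \cite{Boling}. Since the surface is neither simply
connected nor rational, the theorems of Tsukamoto and Hitchin fail for the
Riemannian curvature of Hermitian metrics. Further fundamental groups occur
in higher dimensions.

\begin{maincorollary}\label{cor:groups}
For every finite group $\Gamma$ and every integer $k\ge0$, there is a
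compact Hermitian manifold with $H^r>0$ and fundamental group
$\Gamma\times\Z^k$.
\end{maincorollary}

\subsection{The Bismut connection and balanced examples}
Yau and Zheng conjectured that a compact Hermitian manifold of positive
Bismut \emph{sectional} curvature is biholomorphic to $\CP^n$. In a recent
preprint, Wang, Yau and Zheng prove this for surfaces
\cite[Theorem~2]{WYZ}. They first show that the surface is rational, and
this step needs only $H^b>0$ (Proposition~\ref{prop:synge}). Conversely,
Zhang constructs K\"ahler metrics of positive HSC on all rational surfaces
\cite{ZhangRational}.

In higher dimensions, $H^b>0$ does not imply projectivity. The same is true
for each of the Gauduchon connections
$\nabla^\sigma=(1-\sigma)\nabla^c+\sigma\nabla^b$, $\sigma\in\R$
\cite{Gauduchon}, although positivity of their HSC becomes more restrictive
as $|\sigma|$ grows. A Hermitian metric is \emph{balanced} if its
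fundamental form satisfies $d\omega^{n-1}=0$.

\begin{maintheorem}\label{thm:Bismut}
For every $n\ge3$ there is a compact complex $n$-fold $M_n$ which admits no
K\"ahler metric and has the following property. For every $\sigma\in\R$,
some balanced metric on $M_n$ has positive HSC for $\nabla^\sigma$. In
particular, $M_n$ carries a balanced metric with $H^b>0$.
\end{maintheorem}

We know of no earlier compact non-K\"ahler manifold with $H^r>0$ or with
$H^b>0$. The two theorems give the exact range of dimensions in the
question above.

\begin{maincorollary}\label{cor:answer}
Fix $n\ge1$.
\begin{enumerate}
\item Every compact Hermitian $n$-fold with $H^r>0$ is projective and
rationally connected if and only if $n=1$.
\item Every compact Hermitian $n$-fold with $H^b>0$ is projective and
rationally connected if and only if $n\le2$.
\end{enumerate}
\end{maincorollary}

For $H^r$ both conclusions fail. The manifolds $M_n$ are bimeromorphic to
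$\CP^n$, so for $H^b$ only projectivity is shown to fail. We do not decide
whether $H^b>0$ implies rational connectedness when $n\ge3$, or whether
$H^r>0$ implies it when the manifold is assumed to be K\"ahler. The
conjecture of Yau and Zheng is not addressed, but
Theorem~\ref{thm:Bismut} shows that the curvature of complex lines alone
cannot supply the K\"ahler metric it predicts.

\subsection{Outline of the proofs}
\paragraph{\textbf{Homogeneous examples, Theorem~\ref{thm:LC}}}
Both groups are elliptic bundles over products of projective lines. We
lengthen the fibers of a bi-invariant metric and tilt the horizontal
distribution by a small parameter $u$. The fibers are then no longer
totally geodesic, and their tangent lines acquire curvature of order $u^2$.
Nearby lines lose curvature of the same order. An exact formula at the
identity (Proposition~\ref{prop:quartic}) shows that the gain prevails if
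the fibers are long enough, while the horizontal lines stay positively
curved if the fibers are not too long. For the Levi-Civita connection the
two conditions are compatible (\S\ref{sec:positivity}).

\paragraph{\textbf{Balanced examples, Theorem~\ref{thm:Bismut}}}
We use a nonprojective small resolution of a projective toric threefold
with three nodes. K\"ahler reduction gives a metric of positive HSC away
from the exceptional curves. A small change of the moment level extends it
across any one of them (\S\ref{sec:toric}). We glue the squares of these
K\"ahler forms. The resulting metric is K\"ahler near the curves, and its
torsion elsewhere is as small as we wish (\S\ref{sec:gluing}).

Table~\ref{tab:results} lists the examples.
\begin{table}[!htbp]
\centering
\caption{The examples and where they are constructed.}\label{tab:results}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.10\linewidth}
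 >{\raggedright\arraybackslash}p{.36\linewidth}
 >{\raggedright\arraybackslash}p{.33\linewidth}
 >{\raggedright\arraybackslash}p{.11\linewidth}@{}}
\toprule
\textbf{Result} & \textbf{Metric} & \textbf{Manifold} & \textbf{Proof}\\
\midrule
Thm.~\ref{thm:LC} & Homogeneous, $H^r>0$, $n\ge2$ &
Not K\"ahler, no rational curve & \S\ref{sec:invariant}--\S\ref{sec:positivity}\\[2pt]
Cor.~\ref{cor:groups} & Locally homogeneous, $H^r>0$ &
$\pi_1=\Gamma\times\Z^k$ & \S\ref{sec:positivity}\\[2pt]
Thm.~\ref{thm:Bismut} & Balanced, positive HSC for a given
$\nabla^\sigma$, $n\ge3$ & Not K\"ahler &
\S\ref{sec:toric}--\S\ref{sec:gluing}\\
\bottomrule
\end{tabular}
\end{table}

\section{Notation and preliminaries}\label{sec:preliminaries}
We express all the curvatures in question through the Chern connection and
one real parameter. We then record what survives of the K\"ahler theory for
the Bismut connection.

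\subsection{Connections and curvature}
Manifolds are connected. Hermitian pairings are linear in the first
argument, and the Riemannian metric of $h$ is $2\Rea h$. Let
$\nabla=\nabla^c$ be the Chern connection, with
\[
 R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]},\qquad
 T(U,V)=\nabla_UV-\nabla_VU-[U,V].
\]
The torsion $T$ has no $(1,1)$ part. For $X\in T^{1,0}M$, a unitary frame
$(E_a)$ and $\chi\ge0$, put
\begin{equation}\label{eq:Q}
 \tau(X)=\sum_a|\langle T(E_a,X),X\rangle|^2,\qquad
 Q_\chi(X)=\langle R(X,\bar X)X,X\rangle-\chi\,\tau(X),
\end{equation}
and $H_\chi(X)=Q_\chi(X)/|X|^4$ for $X\ne0$. The function $H_\chi$ is
nonincreasing in $\chi$ and depends continuously on the two-jet of the
metric. Where the metric is K\"ahler, it is the usual HSC for every $\chi$.

The Bismut connection is the Hermitian connection
$\nabla^b=\nabla^r+\frac12T^b$ whose torsion $T^b$ is a three-form. For a
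real unit vector $x$, the formula of Yau and Zheng
\cite[Proposition~1]{WYZ} reads
\begin{equation}\label{eq:YZ}
 H^c(x)-H^r(x)=H^r(x)-H^b(x)=\tfrac14|T^b(x,Jx)|^2.
\end{equation}
The next lemma is standard. We prove it to fix the constants.

\begin{lemma}[Comparison of connections]\label{lem:comparison}
The HSC of $\nabla^\sigma$ is $H_{\sigma^2}$. In particular $H^c=H_0$ and
$H^b=H_1$. Moreover, $H^r=H_{1/2}$.
\end{lemma}
\begin{proof}
Write $T_X=T(X,\cdot)$. On $T^{1,0}M$ one has $\nabla^b_X=\nabla_X-T_X$ and
$\nabla^b_{\bar X}=\nabla_{\bar X}+T_X^*$. With
$S=(\nabla_{\bar X}T)(X,\cdot)$, it follows that
\[
 R^\sigma(X,\bar X)=R(X,\bar X)+\sigma(S+S^*)-\sigma^2[T_X,T_X^*].
\]
Alternation gives $SX=T_XX=0$, and $|T_X^*X|^2=\tau(X)$. Hence
$\langle R^\sigma(X,\bar X)X,X\rangle=Q_{\sigma^2}(X)$. By \eqref{eq:YZ},
$H^r$ is the mean of $H_0$ and $H_1$.
\end{proof}

\begin{lemma}[Products]\label{lem:product}
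A product of Hermitian manifolds with $H_\chi>0$ has $H_\chi>0$.
\end{lemma}
\begin{proof}
The Chern connection of a product is the direct sum of those of the
factors. Both terms in \eqref{eq:Q} are therefore additive, so
$Q_\chi(X_1+X_2)=Q_\chi(X_1)+Q_\chi(X_2)$.
\end{proof}

\subsection{Positive Bismut HSC on surfaces}
The following proposition is not new. It combines Tsukamoto's argument
\cite{Tsukamoto} with the reduction used in \cite[\S1]{WYZ}.

\begin{proposition}\label{prop:synge}
A compact Hermitian manifold with $H^b>0$ is simply connected. If it is a
surface, it is rational.
\end{proposition}
\begin{proof}
Suppose there is a nontrivial free homotopy class, and let $\gamma$ be a
shortest closed geodesic in it, with unit speed. Since $T^b$ is
alternating, $\dot\gamma$ is $\nabla^b$-parallel. So is $V=J\dot\gamma$,
and hence $\nabla^r_{\dot\gamma}V=-\frac12T^b(\dot\gamma,V)$. By
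\eqref{eq:YZ}, the second variation of length along $V$ is
\[
 \int_\gamma\bigl(|\nabla^r_{\dot\gamma}V|^2-H^r(\dot\gamma)\bigr)
 =-\int_\gamma H^b(\dot\gamma)<0,
\]
contrary to minimality. Since $H^c>0$, the Kodaira dimension is $-\infty$
\cite{YangSemi}. A simply connected compact complex surface of Kodaira
dimension $-\infty$ is rational by the classification of surfaces
\cite[Chapter~VI]{BHPV}.
\end{proof}

\part{Homogeneous examples}
We prove Theorem~\ref{thm:LC} with $H^r=H_{1/2}$ replaced by $H_\chi$ for
any $\chi<3/5$. By invariance, this is an inequality for one quartic
polynomial.

\section{Curvature of left-invariant metrics}\label{sec:invariant}
\subsection{Reduction to the Lie algebra}
Let $G$ be a Lie group with a left-invariant Hermitian structure, and let
$V$ be the space of left-invariant $(1,0)$ fields. For $X,Y\in V$ put
$A_XY=[\bar X,Y]^{1,0}$.

\begin{lemma}[Invariant curvature and torsion]\label{lem:lie}
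For $X,Y\in V$ and $a=A_XX$,
\begin{align}
 \langle R(X,\bar X)X,X\rangle
 &=|A_X^*X|^2-|a|^2-2\Rea\langle A_aX,X\rangle,\label{eq:lie-R}\\
 \langle T(Y,X),X\rangle
 &=-\overline{\langle A_YX,X\rangle}+\langle Y,a\rangle
   -\langle[Y,X],X\rangle.\label{eq:lie-T}
\end{align}
Moreover, $\operatorname{tr}R(X,\bar X)=-2\Rea\operatorname{tr}A_a$.
\end{lemma}
\begin{proof}
Vanishing of the mixed torsion gives $\nabla_{\bar X}=A_X$ on $V$.
Compatibility with the metric then gives $\nabla_X=-A_X^*$. Since
$[X,\bar X]=\bar a-a$, we obtain
\[
 R(X,\bar X)=[A_X,A_X^*]-A_a-A_a^*,\qquad
 T(Y,X)=-A_Y^*X+A_X^*Y-[Y,X].
\]
The three assertions follow.
\end{proof}

\subsection{The tilted metrics}
Put $G_3=\SU(2)\times\SU(2)$ and fix $\nu>0$. Choose a real element $\xi$
and a root vector $f_1$ in the first factor, and a real element $\zeta$ and
a root vector $f_2$ in the second, normalized by
\[
 [\xi,f_1]=if_1,\quad[\bar f_1,f_1]=-2i\nu\xi,\qquad
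 [\zeta,f_2]=if_2,\quad[\bar f_2,f_2]=-2i\zeta.
\]
With $e=\zeta+i\xi$, the nonzero brackets are, up to conjugation,
\begin{equation}\label{eq:brackets}
\begin{aligned}
 &[e,f_1]=-f_1,&&[\bar e,f_1]=f_1,&&[\bar f_1,f_1]=-\nu(e-\bar e),\\
 &[e,f_2]=if_2,&&[\bar e,f_2]=if_2,&&[\bar f_2,f_2]=-i(e+\bar e).
\end{aligned}
\end{equation}
The span $V$ of $e,f_1,f_2$ is a subalgebra complementary to $\bar V$. It
therefore defines a left-invariant complex structure. For $u>0$, let
$h_{\nu,u}$ be the left-invariant Hermitian metric with unitary frame
\[
 e,\qquad f_1+ue,\qquad f_2.
\]
Omitting $f_2$ gives a Hermitian structure on $G_2=\SU(2)\times S^1$, where
$\zeta$ generates the circle. All formulas below hold on $G_2$ with
$y=y'=0$.

Let $X$ have coordinates $(x,w,y)$ in the unitary frame, and put
\[
 \mu=\nu+u^2,\qquad p=x+uw,\qquad s=\nu w+up=\mu w+ux,\qquad z=w\bar x.
\]
Then $X=pe+wf_1+yf_2$.

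\begin{proposition}[The curvature polynomial]\label{prop:quartic}
For the metric $h_{\nu,u}$,
\begin{equation}\label{eq:quartic}
\begin{split}
 Q_\chi(X)={}&(1-\chi)u^2|x|^4+2u\bigl((1-\chi)\mu-1\bigr)|x|^2\Rea z
   +(1-\chi)\mu^2|x|^2|w|^2\\
 &+\bigl(2\mu-(1+\chi)\mu^2\bigr)|w|^4+(1-\chi)|y|^2(|x|^2+|y|^2)\\
 &-u\bigl\{2(2+\chi)\mu|w|^2\Rea z+(4-2\chi)|y|^2\Ima z\bigr\}\\
 &-u^2\bigl\{(3+\chi)|x|^2|w|^2+2\Rea z^2+2|w|^4\bigr\}.
\end{split}
\end{equation}
The first Chern--Ricci form is given by
\begin{equation}\label{eq:ricci}
 \operatorname{tr}R(X,\bar X)=2\nu|w|^2+2|y|^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $Y$ have unitary coordinates $(x',w',y')$, and put $p'=x'+uw'$. By
\eqref{eq:brackets},
\begin{equation}\label{eq:A}
 A_Ye=0,\qquad A_Yf_1=\bar p'f_1-\nu\bar w'e,\qquad
 A_Yf_2=i(\bar p'f_2-\bar y'e).
\end{equation}
We have $\langle e,X\rangle=\bar x$, $\langle f_1,X\rangle=\bar w-u\bar x$
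and $\langle f_2,X\rangle=\bar y$. Hence
\begin{align}
 \langle A_YX,X\rangle
 &=\bar p'(|w|^2-uz+i|y|^2)-(\nu w\bar w'+iy\bar y')\bar x,\label{eq:AYX}\\
 \langle A_XY,X\rangle
 &=w'\,\overline{(wp-xs)}+iuy'\bar y\bar w.\label{eq:AXY}
\end{align}
The vector $a=A_XX$ is
$-(\nu|w|^2+i|y|^2)e+w\bar pf_1+iy\bar pf_2$, so its unitary coordinates
are
\begin{equation}\label{eq:a}
 \bigl(-w\bar s-i|y|^2,\ w\bar p,\ iy\bar p\bigr).
\end{equation}
Note that $\Ima(w\bar s)=u\Ima z$. Equations \eqref{eq:AXY} and
\eqref{eq:a}, and \eqref{eq:AYX} with $Y=a$, give
\begin{align*}
 |A_X^*X|^2&=|wp-xs|^2+u^2|w|^2|y|^2,\\
 |a|^2&=|w|^2|s|^2+|y|^4+2u|y|^2\Ima z+(|w|^2+|y|^2)|p|^2,\\
 -\Rea\langle A_aX,X\rangle
 &=\nu|w|^2(|x|^2+|w|^2)+|y|^2(|x|^2+|y|^2+u\Rea z-u\Ima z).
\end{align*}
Substitution in \eqref{eq:lie-R} yields
\begin{equation}\label{eq:R}
\begin{split}
 \langle R(X,\bar X)X,X\rangle
 ={}&(|x|^2-|w|^2)|s|^2-2\Rea(wp\bar x\bar s)+2\nu|w|^2(|x|^2+|w|^2)\\
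 &+|y|^2(|x|^2+|y|^2-4u\Ima z).
\end{split}
\end{equation}

For the torsion, \eqref{eq:brackets} gives
$[Y,X]=-(p'w-pw')f_1+i(p'y-py')f_2$. The three terms of \eqref{eq:lie-T}
are therefore
\begin{align*}
 -\overline{\langle A_YX,X\rangle}
  &=-p'(|w|^2-u\bar z-i|y|^2)+(\nu\bar ww'-i\bar yy')x,\\
 \langle Y,a\rangle&=-x'(\bar ws-i|y|^2)+w'\bar wp-iy'\bar yp,\\
 -\langle[Y,X],X\rangle&=(p'w-pw')(\bar w-u\bar x)-i(p'y-py')\bar y.
\end{align*}
Their sum is $x'(i|y|^2-w\bar s)+w'x\bar s-iy'x\bar y$. Thus
\begin{equation}\label{eq:tau}
 \tau(X)=(|x|^2+|w|^2)|s|^2+|y|^2(|x|^2+|y|^2-2u\Ima z).
\end{equation}
To obtain \eqref{eq:quartic}, insert $\nu=\mu-u^2$ and
\begin{align*}
 |s|^2&=\mu^2|w|^2+2\mu u\Rea z+u^2|x|^2,\\
 \Rea(wp\bar x\bar s)&=\mu|x|^2|w|^2+u(|x|^2+\mu|w|^2)\Rea z+u^2\Rea z^2
\end{align*}
in \eqref{eq:R} and \eqref{eq:tau}.

Finally, \eqref{eq:A} gives $\operatorname{tr}A_Y=(1+i)\bar p'$ on $G_3$
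and $\operatorname{tr}A_Y=\bar p'$ on $G_2$. For $Y=a$ one has
$p'=-\nu|w|^2-i|y|^2$, which proves \eqref{eq:ricci}.
\end{proof}

As a check, take $u=0$ and $\nu=1$. Then \eqref{eq:R} and \eqref{eq:tau}
coincide, so $H^b=0$. This agrees with the Bismut flatness of a
bi-invariant metric.

\section{Positivity and completion of Theorem~\ref{thm:LC}}\label{sec:positivity}
The first line of \eqref{eq:quartic} controls the directions near the fiber
and requires a lower bound on $\mu$. The second line requires an upper
bound. The last two lines are errors.

\begin{proposition}\label{prop:positive}
Let $0\le\chi<3/5$. There are $\nu,u>0$ such that $h_{\nu,u}$ has
$H_\chi>0$ on $G_2$ and on $G_3$.
\end{proposition}
\begin{proof}
Since $\chi<3/5$, we can fix $\mu$ with
\[
 \frac1{2(1-\chi)}<\mu<\frac2{1+\chi}.
\]
The first inequality gives $|(1-\chi)\mu-1|<(1-\chi)\mu$. Hence the real
quadratic form
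\[
 (1-\chi)\alpha^2-2\,|(1-\chi)\mu-1|\,\alpha\beta+(1-\chi)\mu^2\beta^2
\]
is positive definite. Take $\alpha=u|x|$ and $\beta=|w|$, and use
$|z|=|x||w|$. The first line of \eqref{eq:quartic} is then at least
$c|x|^2(u^2|x|^2+|w|^2)$, where $c>0$ depends only on $\chi$ and $\mu$. By
the second inequality, we may decrease $c$ so that the second line is at
least $c(|w|^4+|y|^4)$.

Put $N=|x|^2|w|^2+|w|^4+|y|^4$. Both $|w|^2|z|$ and $|y|^2|z|$ are at most
$N/2$. For $0<u\le1$, the last two lines of \eqref{eq:quartic} therefore
have absolute value at most $CuN$, with $C$ independent of $u$. Thus
\[
 Q_\chi(X)\ge cu^2|x|^4+(c-Cu)N.
\]
Choose $0<u<\min\{1,c/C,\sqrt\mu\}$ and set $\nu=\mu-u^2$. The right side
is then positive for every $X\ne0$.
\end{proof}

For the Levi-Civita connection one may take $\mu=6/5$ and $u=1/20$. With
these values \eqref{eq:quartic} gives
\begin{align*}
 Q_{1/2}(X)&\ge\tfrac1{800}|x|^4-\tfrac1{25}|x|^3|w|+\tfrac7{10}|x|^2|w|^2
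 -\tfrac3{10}|x||w|^3+\tfrac15|w|^4+\tfrac12|y|^4-\tfrac3{20}|y|^2|x||w|\\
 &\ge\tfrac1{4000}\bigl(|x|^4+|w|^4+|y|^4\bigr).
\end{align*}
The last step uses
$\frac1{25}|x|^3|w|\le\frac1{1000}|x|^4+\frac25|x|^2|w|^2$, together with
$2|x||w|^3\le|x|^2|w|^2+|w|^4$ and $2|y|^2|x||w|\le|x|^2|w|^2+|y|^4$.

\begin{proof}[Proof of Theorem~\ref{thm:LC}]
Proposition~\ref{prop:positive} with $\chi=1/2$ and
Lemma~\ref{lem:comparison} give $H^r>0$ on $G_2$ and $G_3$. Both manifolds
have $b_2=0$, so neither is K\"ahler.

For the same reason, the first Chern--Ricci form is exact. By
\eqref{eq:ricci} it is semipositive with kernel $\C e$. Stokes' theorem
shows that every holomorphic map from $\CP^1$ is tangent to $\C e$. Its
image lies in a coset of the torus generated by $\xi$ and $\zeta$. This
coset is an elliptic curve, so the map is constant.

Write $n=2j+3k$ with $j,k\ge0$. The product $G_2^j\times G_3^k$ has $H^r>0$
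by Lemma~\ref{lem:product}. It has no rational curve because its factors
have none. It is not K\"ahler because it contains one of the factors as a
complex submanifold.
\end{proof}

On $G_2$ the form $\ddc\omega$ is an invariant form of top degree with zero
integral. Hence it vanishes, and the metric is pluriclosed as stated in the
introduction.

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Give $G_2$ and $G_3$ the metrics of Theorem~\ref{thm:LC}. Embed each cyclic
subgroup $C\subset\Gamma$ in $G_3$. It acts freely on $G_3$ by left
translations, which are holomorphic isometries. Put
\[
 Y_C=\{\phi:\Gamma\to G_3\ :\ \phi(c\gamma)=c\,\phi(\gamma)
 \text{ for }c\in C,\ \gamma\in\Gamma\}.
\]
Evaluation on coset representatives identifies $Y_C$ with a product of
copies of $G_3$. The action $(\delta\phi)(\gamma)=\phi(\gamma\delta)$ of
$\Gamma$ permutes the factors and translates them on the left, so it
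preserves the product Hermitian structure. If $1\ne c\in C$, then
$(c\phi)(1)=c\,\phi(1)\ne\phi(1)$. Thus $\Gamma$ acts freely on the simply
connected manifold $Y=\prod_CY_C$. By Lemma~\ref{lem:product},
$(Y/\Gamma)\times G_2^k$ has the required properties.
\end{proof}

\part{Balanced examples}
By Proposition~\ref{prop:synge}, the Hopf surface has no metric with
$H^b>0$. To treat every connection, we now work with metrics whose torsion
is arbitrarily small.

\section{A nonprojective threefold and its quotient metrics}\label{sec:toric}
We describe the threefold by its fan and construct K\"ahler metrics of
positive HSC on large open subsets.

\subsection{The toric threefold}
Let $a_1,a_2,a_3$ be the standard basis of $\Z^3$, and put
\[
 v=-a_1-a_2-a_3,\qquad b_j=a_j+v,\qquad
 \mathcal R=\{a_1,a_2,a_3,b_1,b_2,b_3,v\}.
\]
Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. For $t\in\R^3$
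and $r\in\mathcal R$, define affine functions of $m\in\R^3$ by
\[
 \ell_r^t(m)=\langle m,r\rangle+c_r(t),\qquad
 c_{a_j}(t)=0,\quad c_{b_j}(t)=4+t_j,\quad c_v(t)=5.
\]
The polytope $\{\ell_r^0\ge0\text{ for all }r\}$ is the bipyramid with
vertices $0$, $4a_1$, $4a_2$, $4a_3$ and $(2,2,2)$, truncated by
$m_1+m_2+m_3\le5$. Its vertices $0$ and $a_j+a_k+3a_l$ are simple. At
$4a_l$ the four facets with normals $a_j,a_k,b_j,b_k$ meet, and
\begin{equation}\label{eq:wall}
 a_k+b_j-a_j-b_k=0.
\end{equation}
Divide the normal cone at $4a_l$ along the diagonal
$\langle a_j,b_k\rangle$. The result is a complete fan $\Sigma$ with ten
maximal cones,
\begin{equation}\label{eq:cones}
 \langle a_1,a_2,a_3\rangle,\qquad\langle v,b_j,b_k\rangle,\qquad
 \langle a_j,b_k,a_k\rangle,\qquad\langle a_j,b_k,b_j\rangle.
\end{equation}
Each is generated by a basis of $\Z^3$. The associated toric variety $M$ is
therefore a compact complex threefold. It is the classical nonprojective
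example; see \cite[\S2.3]{Oda}. Let $C_j\subset M$ be the invariant curve
of the cone $\langle a_j,b_k\rangle$. No cone in \eqref{eq:cones} contains
two diagonals, so the three curves are disjoint.

\begin{lemma}\label{lem:nonkahler}
The threefold $M$ admits no K\"ahler metric.
\end{lemma}
\begin{proof}
The invariant divisors $D_r$ span $H^2(M,\R)$ \cite[Theorem~12.3.2]{CLS}.
The intersection number $D_r\cdot C_j$ is the coefficient of $r$ in
\eqref{eq:wall} \cite[Proposition~6.4.4]{CLS}. For each $r$, these
coefficients sum to zero over the three cyclic permutations. Thus
$C_1+C_2+C_3$ is zero in real homology. A K\"ahler form would have positive
integral on it.
\end{proof}

We use the quotient presentation of $M$ \cite[\S5.1]{CLS}. For
$z\in\C^{\mathcal R}$ put $I(z)=\{r:z_r=0\}$. Let $U$ be the set of $z$
such that $I(z)$ is the set of generators of a cone of $\Sigma$. Put
\[
 \mathsf G=\Bigl\{g\in(\C^*)^{\mathcal R}:
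 \prod_rg_r^{\langle m,r\rangle}=1\text{ for all }m\in\Z^3\Bigr\},\qquad
 \mathfrak k=\Bigl\{\eta\in\R^{\mathcal R}:\sum_r\eta_rr=0\Bigr\}.
\]
Then $\mathsf G$ acts freely on $U$, and $M=U/\mathsf G$. The map
$g\mapsto(\log|g_r|^2)_r$ sends $\mathsf G$ onto $\mathfrak k$, and its
kernel is a compact torus $\mathsf K$. The curve $C_j$ is given by
$z_{a_j}=z_{b_k}=0$. For all $m\in\R^3$ and $\eta\in\mathfrak k$,
\begin{equation}\label{eq:character}
 \sum_rc_r(t)\eta_r=\sum_r\ell_r^t(m)\eta_r.
\end{equation}

\subsection{K\"ahler quotient metrics}
Call the set $I$ of generators of a cone of $\Sigma$ \emph{$t$-admissible}
if some $m\in\R^3$ satisfies $\ell_r^t(m)=0$ for $r\in I$ and
$\ell_r^t(m)>0$ for $r\notin I$. The vectors in $I$ are linearly
independent. Hence admissibility passes to subsets of $I$ and persists
under small changes of $t$. Put
\[
 U_t=\{z\in U:I(z)\text{ is $t$-admissible}\},\qquad
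 M^t=U_t/\mathsf G,\qquad M^\circ=M\setminus(C_1\cup C_2\cup C_3).
\]
The sets $M^t$ are open in $M$.

\begin{lemma}[Domains of the quotient metrics]\label{lem:domains}
For all small $t$, including $t=0$, one has $M^\circ\subset M^t$. For
$t=\eps a_j$ with small $\eps>0$, one also has $C_j\subset M^t$.
\end{lemma}
\begin{proof}
A cone containing no diagonal is a face of $\langle a_1,a_2,a_3\rangle$, of
some $\langle v,b_j,b_k\rangle$, or of some $\langle a_j,b_j\rangle$. These
cones are $0$-admissible, with $m=0$, $m=a_j+a_k+3a_l$ and $m=2a_k+2a_l$,
respectively. This proves the first assertion. For $t=\eps a_j$, the cones
$\langle a_j,b_k,a_k\rangle$ and $\langle a_j,b_k,b_j\rangle$ are
admissible, with $m=4a_l$ and $m=4a_l+\eps a_k$.
\end{proof}

For $z\in U_t$ define
\begin{equation}\label{eq:potential}
 \Phi_t(z)=\inf_{\eta\in\mathfrak k}\sum_r
 \bigl(|z_r|^2e^{\eta_r}-c_r(t)\eta_r\bigr).
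\end{equation}
This is the potential of Delzant's K\"ahler quotient metric
\cite{Delzant,Guillemin}. Positivity of its HSC on projective toric
manifolds is due to Zhang \cite{ZhangRational}. We need the same fact on
the regular part of a singular quotient, with smooth dependence on the
level, so we give the proof.

\begin{proposition}[Quotient metrics]\label{prop:quotient}
The function $\Phi_t(z)$ is smooth in $(z,t)$ on the open set
$\{z\in U_t\}$, and
\begin{equation}\label{eq:equivariance}
 \Phi_t(gz)=\Phi_t(z)+\sum_rc_r(t)\log|g_r|^2\qquad(g\in\mathsf G).
\end{equation}
The form $\ddc\Phi_t$ descends to a K\"ahler form $\omega_t$ on $M^t$ with
positive HSC.
\end{proposition}
\begin{proof}
Fix $z\in U_t$ and choose $m$ as in the definition of admissibility. By
\eqref{eq:character}, the sum in \eqref{eq:potential} equals
\[
 \sum_{r\notin I(z)}\bigl(|z_r|^2e^{\eta_r}-\ell_r^t(m)\eta_r\bigr).
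\]
Each summand has positive second derivative and tends to $+\infty$ as
$|\eta_r|\to\infty$. The coordinates $\eta_r$ with $r\notin I(z)$ determine
$\eta\in\mathfrak k$, because $I(z)$ is linearly independent. The sum
therefore has a unique critical point, which is a nondegenerate minimum.
The implicit function theorem gives smoothness.

Translation of $\eta$ gives \eqref{eq:equivariance}. Its last term is
pluriharmonic on $\mathsf G$. In a local holomorphic trivialization of
$U_t\to M^t$, this shows that $\ddc\Phi_t$ is the pullback of a form
$\omega_t$.

For $\eta\in\mathfrak k$ put $P_\eta(z)=\sum_r\eta_r|z_r|^2$. The minimum
in \eqref{eq:potential} occurs at $\eta=0$ exactly on the moment level
\[
 N_t=\Bigl\{z\in U_t:P_\eta(z)=\sum_rc_r(t)\eta_r
 \text{ for all }\eta\in\mathfrak k\Bigr\}.
\]
Thus every $\mathsf G$-orbit in $U_t$ meets $N_t$ in one $\mathsf K$-orbit,
and $M^t=N_t/\mathsf K$. We have $\Phi_t\le|z|^2$, with equality on $N_t$,
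so the two functions have the same differential at the points of $N_t$.
Hence $\ddc\Phi_t$ and $\ddc|z|^2$ have the same restriction to $N_t$. It
follows that $\omega_t$ is the K\"ahler reduction of the flat metric. In
particular, $N_t\to M^t$ is a Riemannian submersion. Its horizontal spaces
are complex subspaces of $\C^{\mathcal R}$, on which the projection is
complex linear.

Let $x$ be a horizontal unit vector, and let $\mathrm{II}$ be the second
fundamental form of $N_t$. The gradients $\nabla P_\eta$ span the normal
space, and
$\langle\mathrm{II},\nabla P_\eta\rangle=-\operatorname{Hess}P_\eta$. These
Hessians are $J$-invariant, so
\[
 \mathrm{II}(Jx,Jx)=\mathrm{II}(x,x),\qquad\mathrm{II}(x,Jx)=0.
\]
The relation $3\sum_ja_j+\sum_jb_j+v=0$ gives an element
$\eta\in\mathfrak k$ with positive entries. For this element
$\operatorname{Hess}P_\eta$ is positive definite, so
$\mathrm{II}(x,x)\ne0$. By the Gauss equation, the plane spanned by $x$ and
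$Jx$ has sectional curvature $|\mathrm{II}(x,x)|^2>0$ in $N_t$. A
Riemannian submersion does not decrease the curvature of horizontal planes
\cite{ONeill}. Hence $\omega_t$ has positive HSC.
\end{proof}

\section{Balanced gluing and completion of Theorem~\ref{thm:Bismut}}\label{sec:gluing}
Write $\omega_{j,\eps}=\omega_{\eps a_j}$. By Lemma~\ref{lem:domains}, this
is a K\"ahler form on $M^\circ\cup C_j$ for small $\eps>0$. By
Lemma~\ref{lem:nonkahler}, the three forms cannot be joined by a closed
positive $(1,1)$-form. We join their squares instead. This way of producing
balanced metrics near small resolutions of nodes is due to Fu, Li and Yau
\cite{FuLiYau}.

\subsection{A potential for the difference of squares}
Let $W_j\subset M$ be the open set $z_{a_l}z_{b_l}z_v\ne0$. It contains
$C_j$ and does not meet $C_k$ or $C_l$.

\begin{lemma}\label{lem:squares}
On $W_j\setminus C_j$ there are smooth real $(1,1)$-forms $\psi_{j,\eps}$
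such that
\[
 \omega_{j,\eps}^2-\omega_0^2=\ddc\psi_{j,\eps},
\]
and $\psi_{j,\eps}\to0$ with all derivatives on compact subsets as
$\eps\downarrow0$.
\end{lemma}
\begin{proof}
We work over $W_j\setminus C_j$. At $m=4a_l$, the only nonzero values of
$\ell_r^0$ are $\ell_{a_l}^0=\ell_{b_l}^0=4$ and $\ell_v^0=1$. By
\eqref{eq:character} and \eqref{eq:equivariance}, the function
\[
 \varphi=\Phi_0-4\log|z_{a_l}|^2-4\log|z_{b_l}|^2-\log|z_v|^2
\]
is $\mathsf G$-invariant. It satisfies $\omega_0=\ddc\varphi$.

Taking $m=a_k$ in the definition of $\mathsf G$ gives
$g_{a_k}=g_{b_j}g_{b_l}g_v$. No cone in \eqref{eq:cones} contains both
$a_k$ and $b_j$. Hence $[z_{b_j}z_{b_l}z_v:z_{a_k}]$ is a holomorphic map
$W_j\to\CP^1$. Put
\[
 \lambda=\log\Bigl(|z_{b_j}|^2+\Bigl|\frac{z_{a_k}}{z_{b_l}z_v}\Bigr|^2\Bigr).
\]
Then $\lambda(gz)=\lambda(z)+\log|g_{b_j}|^2$. The form $\ddc\lambda$
descends to the pullback $\theta$ of the Fubini--Study form of $\CP^1$. In
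particular, $d\theta=0$ and $\theta^2=0$.

The vectors $c(\eps a_j)$ and $c(0)$ differ only in the entry $b_j$, where
the difference is $\eps$. Thus
\[
 \beta_\eps=\Phi_{\eps a_j}-\Phi_0-\eps\lambda
\]
is $\mathsf G$-invariant, and
$\omega_{j,\eps}=\omega_0+\eps\theta+\ddc\beta_\eps$. By
Proposition~\ref{prop:quotient}, $\beta_\eps\to0$ with all derivatives on
compact subsets of $W_j\setminus C_j$. Squaring this expression for
$\omega_{j,\eps}$ proves the lemma with
\[
 \psi_{j,\eps}=2\eps\varphi\,\theta
 +\beta_\eps\,(2\omega_0+2\eps\theta+\ddc\beta_\eps).\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:Bismut}]
Fix $\sigma$ and put $\chi=\sigma^2$. Choose smooth real functions $\rho_j$
with disjoint compact supports in $W_j$, such that $\rho_j=1$ on an open
neighborhood $O_j$ of $C_j$. On $M^\circ$ put
\[
 \Omega_\eps=\omega_0^2+\sum_{j=1}^3\ddc(\rho_j\psi_{j,\eps}).
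\]
By Lemma~\ref{lem:squares}, $\Omega_\eps=\omega_{j,\eps}^2$ on
$O_j\setminus C_j$. Hence $\Omega_\eps$ extends to a smooth closed real
$(2,2)$-form on $M$. The set $Z=M\setminus(O_1\cup O_2\cup O_3)$ is a
compact subset of $M^\circ$ which does not depend on $\eps$. Near $Z$, we
have $\Omega_\eps\to\omega_0^2$ with all derivatives as $\eps\downarrow0$.
Thus $\Omega_\eps$ is strictly positive on $M$ for small $\eps>0$.

In dimension three, squaring is a fiberwise diffeomorphism from positive
definite $(1,1)$-forms onto strictly positive $(2,2)$-forms
\cite{Michelsohn}. There is therefore a unique Hermitian form
$\varpi_\eps$ on $M$ with $\varpi_\eps^2=\Omega_\eps$. It is balanced
because $\Omega_\eps$ is closed.

On $O_j$, uniqueness gives $\varpi_\eps=\omega_{j,\eps}$. This metric is
K\"ahler, so $H_\chi>0$ there by Proposition~\ref{prop:quotient}. Near $Z$,
the forms $\varpi_\eps$ converge to $\omega_0$ with all derivatives. The
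function $H_\chi$ of $\varpi_\eps$ therefore converges uniformly over $Z$
to that of $\omega_0$. Since $\omega_0$ is K\"ahler, the limit is its usual
HSC, which has a positive minimum over $Z$. Hence $\varpi_\eps$ has
$H_\chi>0$ on all of $M$ for small $\eps>0$. By
Lemma~\ref{lem:comparison}, this is positivity of the HSC of
$\nabla^\sigma$.

Put $M_n=M\times\CP^{n-3}$, with the product of $\varpi_\eps$ and the
Fubini--Study metric. A product of balanced metrics is balanced, and
Lemma~\ref{lem:product} gives $H_\chi>0$. A K\"ahler metric on $M_n$ would
restrict to one on $M$, contrary to Lemma~\ref{lem:nonkahler}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
In dimension one, both $H^r$ and $H^b$ are the Gaussian curvature, and
Gauss--Bonnet shows that the curve is $\CP^1$. Theorem~\ref{thm:LC} gives
counterexamples to the assertion in (1) for every $n\ge2$. The assertion in
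(2) holds for $n=2$ by Proposition~\ref{prop:synge}. It fails for every
$n\ge3$ by Theorem~\ref{thm:Bismut} with $\sigma=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.
\bibitem{Boling} J. Boling, \emph{Homogeneous solutions of pluriclosed flow
on closed complex surfaces}, J. Geom. Anal. 26 (2016), 2130--2154.
\bibitem{CalabiEckmann} E. Calabi and B. Eckmann, \emph{A class of compact,
complex manifolds which are not algebraic}, Ann. of Math. 58 (1953),
494--500.
\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties},
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.
\bibitem{Delzant} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France 116 (1988),
315--339.
\bibitem{FuLiYau} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on
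non-K\"ahler Calabi--Yau threefolds}, J. Differential Geom. 90 (2012),
81--129.
\bibitem{Gauduchon} P. Gauduchon, \emph{Hermitian connections and Dirac
operators}, Boll. Un. Mat. Ital. B (7) 11 (1997), suppl., 257--288.
\bibitem{Guillemin} V. Guillemin, \emph{Kaehler structures on toric
varieties}, J. Differential Geom. 40 (1994), 285--309.
\bibitem{HeierWong} G. Heier and B. Wong, \emph{On projective K\"ahler
manifolds of partially positive curvature and rational connectedness},
Doc. Math. 25 (2020), 219--238.
\bibitem{Hitchin} N. Hitchin, \emph{On the curvature of rational surfaces},
Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975, 65--80.
\bibitem{Matsumura} S. Matsumura, \emph{On projective manifolds with
semi-positive holomorphic sectional curvature}, Amer. J. Math. 144 (2022),
747--777.
\bibitem{Michelsohn} M. L. Michelsohn, \emph{On the existence of special
metrics in complex geometry}, Acta Math. 149 (1982), 261--295.
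\bibitem{Oda} T. Oda, \emph{Convex Bodies and Algebraic Geometry},
Springer, 1988.
\bibitem{ONeill} B. O'Neill, \emph{The fundamental equations of a
submersion}, Michigan Math. J. 13 (1966), 459--469.
\bibitem{Tsukamoto} Y. Tsukamoto, \emph{On K\"ahlerian manifolds with
positive holomorphic sectional curvature}, Proc. Japan Acad. 33 (1957),
333--335.
\bibitem{WYZ} Q. Wang, S.-T. Yau and F. Zheng, \emph{On compact Hermitian
surfaces with positive Strominger--Bismut sectional curvature},
arXiv:2609.14363.
\bibitem{YangSemi} X. Yang, \emph{Hermitian manifolds with semi-positive
holomorphic sectional curvature}, Math. Res. Lett. 23 (2016), 939--952.
\bibitem{YangRC} X. Yang, \emph{RC-positivity, rational connectedness and
Yau's conjecture}, Camb. J. Math. 6 (2018), 183--212.
\bibitem{Yau} S.-T. Yau, \emph{Problem section}, Seminar on Differential
Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.
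\bibitem{ZhangRational} S. Zhang, \emph{Positive holomorphic sectional
curvature on rational surfaces}, arXiv:2606.23333.
\bibitem{ZhangZhang} S. Zhang and X. Zhang, \emph{On the structure of
compact K\"ahler manifolds with nonnegative holomorphic sectional
curvature}, arXiv:2311.18779.
\end{thebibliography}

\end{document}
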